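\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\prt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\ch}{\mathsf{c}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Stochastic time and the two-point function\\ of 2d quantum gravity in every genus}

\vspace{24pt}
{\bf Abstract}
\end{center}

We show that the identification of proper time with stochastic time leads to an exact formula for the geodesic two-point function of 2d quantum gravity in every genus. In the string field theory of causal dynamical triangulations (CDT), with an arbitrary weight for handles, it is given by the product of two one-body amplitudes. The same holds before any continuum limit for random maps, whose graph distance is the time of a discrete Langevin equation. At the Euclidean critical point both models give the same result, a product of two CDT propagators in a potential built from the Painlev\'e I series. This scaling function was previously known for the sphere and the torus.

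\section{Introduction}

In quantum gravity the separation of two points is a fluctuating quantity. The simplest observable which probes it is the two-point function, the sum over all geometries with two marked points a given geodesic distance apart. In two dimensions this distance can be used as a proper time, and Kawai and collaborators noticed that it is also the time of stochastic quantization \cite{kawai} (see also \cite{jr}).

For causal dynamical triangulations \cite{al} the relation was worked out by Ambj\o rn, Loll, Watabiki, Westra and Zohren \cite{source}, following \cite{sto}. They found an extended Hamiltonian which sums over all topologies. It applies at the single value $\alpha=1$ of the parameter that counts handles, so it does not separate one genus from another. Recently Ambj\o rn, Sato and Watabiki identified the string field Hamiltonian for general $\alpha$ with the Fokker--Planck Hamiltonian of a matrix model \cite{asw}. This leaves the problem of solving the time evolution.

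On the sphere the two-point function is known for Euclidean gravity \cite{aw,bdg}, and for generalized CDT and general maps \cite{ab,ab2,bfg}. Guitter obtained its Euclidean scaling limit on the torus from the bijection of \cite{cms}, and left higher genus as an open problem \cite{guitter}. We know of no later solution.

Here we treat all genera at once. We obtain the two-point function of the string field theory for every $\alpha$, eq.\ (\ref{main}). We then show that proper time is stochastic time already on the lattice, and count maps of any genus by the graph distance between two points, eq.\ (\ref{mainlat}). Finally we prove that the two models have the same Euclidean limit in every genus, and we compute it, eqs.\ (\ref{calH})--(\ref{lim2}). All expansions in the genus are formal power series.

\section{CDT string field theory}

Spatial universes of length $l$ are created and annihilated by operators with $[\Psi(l),\Psi^\dagger(l')]=l\,\delta(l-l')$. With $H_0=-l\prt_l^2+\lambda l$, the Hamiltonian is \cite{sft}
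\begin{align}
\hat H={}&\int\frac{dl}{l}\Big(\Psi^\dagger(l)H_0\Psi(l)-\delta(l)\Psi(l)\Big)
-g\iint dl_1dl_2\,\Psi^\dagger(l_1)\Psi^\dagger(l_2)\Psi(l_1+l_2)\nonumber\\
&-\alpha g\iint dl_1dl_2\,\Psi^\dagger(l_1+l_2)\Psi(l_1)\Psi(l_2).
\end{align}
Here $\lambda$ is the cosmological constant and $g$ is the coupling $g_s$ of \cite{source}. A handle has weight $\hbar^2\equiv\alpha g^2$, and each order in $g$ is a polynomial in $\alpha$.

We need two known facts. Let $\alpha=1/N^2$, so that $\hbar=g/N$, and replace each $\Psi^\dagger(l)$ in a state by $N^{-1}\tr e^{-lX}$, where $X$ is a Hermitian $N\times N$ matrix. First, $\lim_{t\to\infty}\la0|e^{-t\hat H}$ becomes the average $\la\cdot\ra$ with weight
\begin{equation}
e^{-\tr S(X)/\hbar},\qquad S(x)=\tfrac13x^3-\lambda x,
\end{equation}
expanded around $X=\sqrt\lambda$ \cite{mm,source}. Second, $-\hat H$ becomes \cite{asw}
\begin{equation}
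\cL=\hbar\,\tr\prt_X^2+\tr(\lambda-X^2)\prt_X ,\qquad (\prt_X)_{ij}=\prt/\prt X_{ji}.
\end{equation}
This operator generates the Langevin process, and it is symmetric with respect to $\la\cdot\ra$.

To define the two-point function we start from a point, mark a point of space at time $t$, and let all universes evolve until they have vanished:
\begin{equation}
G(t)=\lim_{l\to0}\lim_{t'\to\infty}\frac1l\,\la0|e^{-t'\hat H}\,\hat\ell\,e^{-t\hat H}\Psi^\dagger(l)|0\ra,
\qquad \hat\ell=\int dl\,\Psi^\dagger(l)\Psi(l).
\end{equation}
The length operator $\hat\ell$ becomes $-\tr\prt_X$, so $G=N^{-1}\la\tr\prt_X\,e^{t\cL}\tr X\ra$. Integrating by parts and using $\cL\,\tr X=-\tr S'(X)$, we find
\begin{equation}
G(t)=-\frac1g\,\frac{dC}{dt},\qquad C(t)=\la\tr X\;e^{t\cL}\,\tr X\ra-\la\tr X\ra^2 .
\end{equation}
The object to compute is therefore the autocorrelation function $C(t)$.

If we give $X-\sqrt\lambda$ degree one and $\hbar$ degree two, $\cL$ never lowers the degree. Each order of perturbation theory then involves the exponential of a finite matrix and is entire in $t$. It is thus enough to prove identities as power series in $t$.

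\section{The fermion representation}\label{fermi}

The following argument will be used twice. Consider a matrix model with eigenvalue measure $\Delta^2\prod_iw(x_i)dx_i$, where $\Delta$ is the Vandermonde determinant. Let $P_n$ be the monic orthogonal polynomials for $(f_1,f_2)=\int f_1f_2\,w\,dx$, and write
\begin{equation}\label{three}
xP_n=P_{n+1}+b_nP_n+r_nP_{n-1},\qquad \eta_n=(P_n,P_n),\qquad \sigma_n=\sum_{j<n}b_j ,
\end{equation}
so that $r_n=\eta_n/\eta_{n-1}$. Let $\cP$ be the space of polynomials of degree less than $N$. Suppose that an evolution operator acts on invariant functions as
\begin{equation}\label{onebody}
\cT f=\mathrm{const}\cdot\Delta^{-1}\,\Theta^{\otimes N}(\Delta f),\qquad \cT1=1,
\end{equation}
where the one-body operator $\Theta$ is symmetric and maps $\cP$ onto itself. The constant is then $1/\det\Theta|_\cP$.

We have $\Delta=\det[P_n(x_i)]_{n<N}$, and multiplication by $\sum_ix_i$ acts on one polynomial at a time. By (\ref{three}) and antisymmetry,
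\begin{equation}
(\tr X-\sigma_N)\,\Delta=\Delta',
\end{equation}
where $\Delta'$ is the determinant with $P_{N-1}$ replaced by $P_N$. Thus a marked point creates one particle and one hole, each in a definite state. Since $\Delta'$ is orthogonal to $\Delta$, we have $\sigma_N=\la\tr X\ra$.

Put $\Theta_{mn}=(P_m,\Theta P_n)/\eta_m$. By symmetry, $\Theta$ has no matrix elements between $P_N$ and $\cP$. The scalar product of two determinants is $N!$ times the determinant of the scalar products, so
\[
\frac{(\Delta',\Theta^{\otimes N}\Delta')}{(\Delta,\Delta)}=r_N\,\Theta_{NN}\,\det[\Theta_{mn}]_{m,n\le N-2}.
\]
Dividing by $\det\Theta|_\cP$ and using Cramer's rule, we obtain
\begin{equation}\label{fact}
\la\tr X\;\cT\,\tr X\ra-\la\tr X\ra^2=r_N\;\Theta_{NN}\;\big(\Theta|_\cP^{-1}\big)_{N-1,N-1}.
\end{equation}

\section{The two extended Hamiltonians}

On invariant functions $\tr\prt_X^2=\Delta^{-1}\sum_i\prt_i^2\,\Delta$. Moreover $\sum_i(\lambda-x_i^2)\prt_i\Delta=-(N-1)\Delta\sum_ix_i$. Hence $e^{t\cL}$ has the form (\ref{onebody}) with $\Theta=e^{tL}$ and
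\begin{equation}
L=\hbar\,\prt_x^2+(\lambda-x^2)\prt_x+(N-1)x .
\end{equation}
The reduction of the cubic Fokker--Planck Hamiltonian to free fermions goes back to \cite{mp}, and $L$ is a quasi-exactly solvable operator of the type studied in \cite{bb}. We use these properties in the basis $P_n$.

The operator $L$ is symmetric for $w=e^{-S/\hbar}$ and raises the degree by at most one. It is therefore tridiagonal. The two leading terms of $P_n=x^n-\sigma_nx^{n-1}+\cdots$ fix two of the coefficients, and symmetry fixes the third:
\begin{equation}\label{LP}
LP_n=(N-1-n)P_{n+1}+\big[(N-1-n)b_n-\sigma_n\big]P_n+(N-n)\,r_nP_{n-1}.
\end{equation}
In particular $L$ preserves $\cP$, and (\ref{fact}) applies.

Partial integration in $(P_n,S'P_n)$ and $(P_{n-1},S'P_n)$ gives the string equations $b_n^2+r_n+r_{n+1}=\lambda$ and $r_n(b_n+b_{n-1})=n\hbar$, with $r_0=0$. They determine $b_n$ and $r_n$ order by order in $\hbar$. Consequently $r_n=r(n\hbar)$ and $b_n=b((n+\frac12)\hbar)$, where $b$ and $r$ are the unique power series in $g$ and $\hbar^2$, with $b=\sqrt\lambda+\cdots$, which solve
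\begin{equation}\label{string}
b(g)^2+r(g+\tfrac\hbar2)+r(g-\tfrac\hbar2)=\lambda,\qquad
r(g)\big[b(g+\tfrac\hbar2)+b(g-\tfrac\hbar2)\big]=g .
\end{equation}
Let us define a Hamiltonian on basis vectors $e_0,e_1,\dots$ by
\begin{align}
H(\hbar)\,e_k&=D_k\,e_k-(k+1)\,e_{k+1}-k\,r(g+k\hbar)\,e_{k-1},\label{H}\\
D_k&=(k+1)\,b\big(g+(k+\tfrac12)\hbar\big)+\sum_{j<k}b\big(g+(j+\tfrac12)\hbar\big).\nonumber
\end{align}
By (\ref{LP}), $-(L+\sigma_N)$ acts as $H(\hbar)$ on the particle states $e_k=(-1)^kP_{N+k}$.

On the hole states $P_{N-1-k}$, the operator $L+\sigma_N$ has diagonal entries $(k+1)b_{N-1-k}+\sum_{j<k}b_{N-1-j}$. The product of the two entries linking $k-1$ and $k$ is $k^2r_{N-k}$. These data determine the diagonal entries of all its powers, and they are the data of $H(-\hbar)$. The states $k\ge N$ of $H(-\hbar)$ decouple because $r_0=0$. The shifts by $\sigma_N$ cancel in (\ref{fact}), and we arrive at
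\begin{equation}\label{main}
\boxed{\;C(t)=r(g)\,\big(e^{-tH(\hbar)}\big)_{00}\,\big(e^{-tH(-\hbar)}\big)_{00},\qquad \hbar=g\sqrt\alpha .\;}
\end{equation}
Each order in $g$ and $t$ on either side is a polynomial in $\alpha$, and the two sides agree for all $\alpha=1/N^2$. {\it Eq.\ (\ref{main}) therefore holds for every $\alpha$, and its coefficient of $\hbar^{2h}$ is the amplitude of genus $h$.}

For $\alpha=1$ the hole has a single state, and $Le^{-lx}=-(H_0-gl^2)e^{-lx}$. This is the extended Hamiltonian of \cite{source}. For general $\alpha$ it is replaced by the pair $H(\pm\hbar)$.

\subsection{The genus expansion}\label{genus}

A bar will denote the value at $\hbar=0$ and fixed $g$. From (\ref{string}),
\begin{equation}
\bar b^3-\lambda\bar b+g=0,\qquad \bar r=\frac{g}{2\bar b},\qquad \Sigma^2\equiv\bar b^2-\bar r=\frac{3\bar b^2-\lambda}{2}.
\end{equation}
Each higher order of (\ref{string}) is a linear system with determinant $4\Sigma^2$, and $d\bar b/dg=-1/(2\Sigma^2)$. All coefficients of $b$ and $r$ are thus rational in $\bar b$. They are regular for $0\le g<g_c=2(\lambda/3)^{3/2}$, the point where $\Sigma$ vanishes.

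Define $K_0e_k=ke_k$, $K_+e_k=(k+1)e_{k+1}$ and $K_-e_k=ke_{k-1}$. Then $\bar H=\bar b(2K_0+1)-K_+-\bar rK_-$, and the coefficient of $\hbar^m$ in $H-\bar H$ is a polynomial of degree at most $m+1$ in $K_0$ and $K_-$. On the vectors
\begin{equation}\label{coh}
v(\phi,\chi)=\sum_k\chi^k\phi^{-k-1}e_k
\end{equation}
one has $K_0v=\chi\prt_\chi v=-(\phi\prt_\phi+1)v$, $K_+v=\phi\prt_\chi v$ and $K_-v=-\chi\prt_\phi v$. The exponentials therefore move the arguments of $v$ linearly:
\begin{equation}\label{rules}
\begin{gathered}
e^{-t\bar H}:\quad \dot\phi=\bar b\phi-\bar r\chi,\quad \dot\chi=\phi-\bar b\chi;\\
e^{aK_0}:\quad \chi\to e^a\chi;\qquad\qquad e^{aK_-}:\quad \phi\to\phi-a\chi .
\end{gathered}
\end{equation}
The $00$ entry of any product of these operators is the final value of $1/\phi$, starting from $(\phi,\chi)=(1,0)$. Without insertions we get
\begin{equation}
\bar C(t)=\frac{\bar r}{\bar\phi(t)^2},\qquad \bar\phi(t)=\cosh\Sigma t+\frac{\bar b}{\Sigma}\sinh\Sigma t,
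\end{equation}
which is the planar result of \cite{ab,ab2}.

The order $\hbar^m$ of the Dyson series contains at most $m$ time integrals and $2m$ factors $K_0$ or $K_-$. Each factor is obtained by differentiating with respect to a parameter $a$ in (\ref{rules}), and only exponentials have to be integrated. Hence {\it the genus $h$ term of $C(t)$ is $\bar\phi(t)^{-4h-2}$ times a polynomial in $t$ and $e^{\pm\Sigma t}$, of degree at most $2h$ in $t$.} This expression sums the series in $g$ and is analytic for $0\le g<g_c$.

\section{Stochastic time on the lattice}

A map is a connected graph drawn on a closed oriented surface so that all faces are disks. We put no restriction on the degrees of vertices or faces. Let $C_t$ be the sum over maps with two marked vertices $v_1,v_2$ of degree one whose graph distance exceeds the integer $t$. A map of genus $h$ with $E$ edges has weight $g^EN^{-2h}$, and we again write $\hbar=g/N$.

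Let $\la\cdot\ra_0$ be the Gaussian average with $\la X_{ij}X_{kl}\ra_0=\hbar\,\delta_{il}\delta_{jk}$. In this section $\la\cdot\ra$ is the normalized average with the extra weight $\det(1-X)^{-N}=\exp(N\sum_k\tr X^k/k)$. Its Feynman diagrams carry a factor $\hbar$ for each edge and a factor $N$ for each face and each unmarked vertex. By Euler's formula this is the required weight.

Regard an invariant function $f(X)$ as a piece of a map with free half-edges. Then $\tilde f=e^{\frac\hbar2\tr\prt_X^2}f$ sums over all ways of joining some of them in pairs. The operator
\begin{equation}\label{T}
\cT f=\det(1-X)^N\,\tilde f(\hbar\prt_X)\,\det(1-X)^{-N}
\end{equation}
attaches all remaining half-edges to new vertices. The prefactor removes the vertices which receive none, and the unused half-edges of the new vertices become the free ones.

It follows that $\cT^t\,\tr X$ is the sum over balls of radius $t$ around $v_1$. Averaging it together with $\tr X$ completes the ball in all possible ways. This produces exactly once each diagram in which $v_2$ lies outside the ball. Removing those in which $v_2$ lies in another component, we get
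\begin{equation}
C_t=\la\tr X\;\cT^t\,\tr X\ra-\la\tr X\ra^2 .
\end{equation}

Applied to $f=e^{\tr JX}$, eq.\ (\ref{T}) gives $e^{\frac\hbar2\tr J^2}\det\big(1-\hbar(1-X)^{-1}J\big)^{-N}$. As a formal series, this is the average of $f$ after one step of
\begin{equation}\label{langevin}
X_{t+1}=\nu_t+(1-X_t)^{-1/2}\,\xi_t\xi_t^\dagger\,(1-X_t)^{-1/2},
\end{equation}
where $\nu_t$ and $\xi_t$ are independent Hermitian and complex Gaussian $N\times N$ matrices of variance $\hbar$. {\it The graph distance is the stochastic time of (\ref{langevin}), in every genus.} The recursion is a matrix version of the random continued fractions of \cite{dyson}.

\subsection{The fermions, once again}

For invariant $f$ and $F$, Harish-Chandra's formula \cite{hc} states that $f(\prt_X)F=\Delta^{-1}f(\prt_{x_1},\dots,\prt_{x_N})\,\Delta F$. With $y=1-x$ we also have
\[
\Delta(\prt)\prod_iy_i^{-1}=\det\big[j!\,y_i^{-1-j}\big]=\mathrm{const}\cdot\Delta\prod_iy_i^{-N}.
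\]
Therefore $\Delta\,\cT f$ is proportional to $\prod_iy_i^N\cdot(\Delta\tilde f)(\hbar\prt)\prod_iy_i^{-1}$. Since $\Delta\tilde f=e^{\frac\hbar2\sum_i\prt_i^2}\Delta f$, this has the form (\ref{onebody}) with
\begin{equation}
\Theta f=y^N\,\tilde f(\hbar\prt_x)\,y^{-1},\qquad \tilde f=e^{\frac\hbar2\prt_x^2}f .
\end{equation}

Write $(f_1,f_2)_m=\la f_1f_2\,y^{-m}\ra_0$ for functions of one variable. Gaussian integration by parts gives $(f_1,\Theta f_2)_N=\la\tilde f_1(\hbar\prt)\tilde f_2(\hbar\prt)y^{-1}\ra_0$, so $\Theta$ is symmetric. If $f$ is monic of degree $n$, then $y^{-N}\Theta f$ is a combination of $y^{-1},\dots,y^{-n-1}$, the last with coefficient $n!\hbar^n$. Thus $\Theta\cP=\cP$, and (\ref{fact}) applies to $\Theta^t$.

It remains to find the matrix of $\Theta$. Let $P_{n,m}$ be the monic orthogonal polynomials for $(\cdot,\cdot)_m$, with norms $\eta_{n,m}$. Let $Z_{n,m}=\la\det(1-X)^{-m}\ra_0$ for $n\times n$ matrices. Heine's formula expresses $P_{n,m}(x)$ as the average of $\det(x-X)$ in this model. Together with the partial fraction expansion of $\prod_iy_i^{-1}$, it gives
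\[
\eta_{n,m}=n!\hbar^n\frac{Z_{n+1,m}}{Z_{n,m}},\qquad
\la P_{n,m}\,y^{-m-1}\ra_0=n!\hbar^n\frac{Z_{n+1,m+1}}{Z_{n,m}} .
\]
Since $\la P_{n,n}y^{-j}\ra_0=0$ for $1\le j\le n$, it follows that
\begin{equation}\label{diag}
(P_{n,n},\Theta P_{n',n'})_N=\tilde\eta_n\,\delta_{nn'},\qquad \tilde\eta_n=(n!\hbar^n)^2\,\frac{Z_{n+1,n+1}}{Z_{n,n}} .
\end{equation}
Next, $P_{n,m+1}$ is orthogonal for $(\cdot,\cdot)_m$ to all polynomials of degree at most $n-2$, and $(P_{n,m+1},P_{n-1,m})_m=-\eta_{n,m+1}$. Hence
\begin{equation}\label{pascal}
P_{n,m}=P_{n,m+1}+c_{n,m}P_{n-1,m},\qquad c_{n,m}=\eta_{n,m+1}/\eta_{n-1,m}.
\end{equation}
With $s_n=\tilde\eta_n/\tilde\eta_{n-1}$, the weights we need are
\begin{equation}\label{weights}
\begin{gathered}
r_n=n\hbar\,\frac{Z_{n+1,N}Z_{n-1,N}}{Z_{n,N}^2},\qquad
c_{n,m}=n\hbar\,\frac{Z_{n+1,m+1}Z_{n-1,m}}{Z_{n,m+1}Z_{n,m}},\\
s_n=(n\hbar)^2\,\frac{Z_{n+1,n+1}Z_{n-1,n-1}}{Z_{n,n}^2}.
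\end{gathered}
\end{equation}

Consider paths with vertical steps $(n,m)\to(n,m+1)$ of weight one and horizontal steps $(n,m)\to(n-1,m)$ of weight $c_{n,m}$. Let $B^+_{kj}$ be the sum over paths from $(N+k,N)$ to $(N+j,N+j)$. Let $B^-_{kj}$ be the sum over paths from $(N-1-j,N-1-j)$ to $(N-1-k,N-1)$. Each sum has $\binom kj$ terms. Iterating (\ref{pascal}) gives
\[
P_{N+k,N}=\sum_jB^+_{kj}P_{N+j,N+j},\qquad P_{N-1-j,N-1-j}=\sum_kB^-_{kj}P_{N-1-k,N}.
\]
We insert the first expansion into (\ref{diag}). We insert the second into $\Theta|_\cP^{-1}f=\sum_{n<N}P_{n,n}(P_{n,n},f)_N/\tilde\eta_n$, which also follows from (\ref{diag}). The particle block of $\Theta$ is then $(\tilde\eta_N/\eta_{N,N})W^+$, and $\Theta|_\cP^{-1}$ is the transpose of $(\eta_{N-1,N}/\tilde\eta_{N-1})W^-$, where
\begin{equation}\label{W}
W^\pm_{kk'}=\sum_jB^\pm_{kj}B^\pm_{k'j}\;\frac{s_{N\pm1}\cdots s_{N\pm j}}{r_{N\pm1}\cdots r_{N\pm k}} .
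\end{equation}
Eq.\ (\ref{fact}) becomes
\begin{equation}\label{mainlat}
\boxed{\;C_t=r_N\Big(\frac{s_N}{r_N}\Big)^{t}\,\big[(W^+)^t\big]_{00}\,\big[(W^-)^t\big]_{00}.\;}
\end{equation}
At fixed $N$ we have $W^\pm_{kk'}=O(\hbar^{k'})$, so each order in $\hbar$ involves only bounded $k$. The restriction $k<N$ on holes is then immaterial for large $N$, and each order is an identity between polynomials in $N$. Thus {\it (\ref{mainlat}) counts maps by edges, genus and graph distance.} For example, it gives $C_2=g^3+13g^4+\cdots$ with first toroidal term $21g^5N^{-2}$, in agreement with a direct count.

\section{The Euclidean limit}

Near their critical points both models describe Euclidean quantum gravity, whose partition function is governed by the Painlev\'e I equation (see \cite{dgz}). Let $u(\mu)$ be the formal solution of
\begin{equation}\label{PI}
u^2-\frac{\kappa^2}{2}u''=\mu,\qquad u=\sqrt\mu-\frac{\kappa^2}{16\mu^2}-\frac{49\kappa^4}{512\mu^{9/2}}-\cdots ,
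\end{equation}
and introduce the Hamiltonian
\begin{equation}\label{calH}
\cH_\kappa=-\frac{\prt}{\prt l}\,l\,\frac{\prt}{\prt l}+V_\kappa(l),\qquad
V_\kappa(l)=\frac23\,l\,u(\mu+\kappa l)+\frac13\int_0^ldl'\,u(\mu+\kappa l').
\end{equation}
For $\kappa=0$ this is a CDT Hamiltonian with cosmological constant $\omega^2=\sqrt\mu$. Let $\cA_\kappa(T)$ be the kernel of $e^{-T\cH_\kappa}$ between loops of length zero. As a series in $\kappa$ it is defined by the Feynman--Kac formula
\begin{equation}\label{FK}
\cA_\kappa(T)=\frac{\omega}{\sinh\omega T}\;\E\exp\Big(-\int_0^Td\tau\,\big[V_\kappa(l)-\omega^2l\big]\Big),\qquad l=|z(\tau)|^2 .
\end{equation}
Here $z$ is the complex Gaussian field whose covariance, for $\tau\le\tau'$, is
\[
\Gamma(\tau,\tau')=\frac{\sinh\omega\tau\,\sinh\omega(T-\tau')}{\omega\sinh\omega T}.
\]

We will show that {\it for fixed $\mu,T>0$ and $\ep\to0$, in each order of $\kappa$,}
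\begin{align}
\ep^{-2}\,C(T/\ep)&\to\cA_\kappa(T)\,\cA_{-\kappa}(T)
&&\text{if }\lambda=3,\ g=2-\tfrac13\ep^4\mu,\ \hbar=\tfrac13\ep^5\kappa,\label{lim1}\\
9\,\ep^{-2}\,C_{\lfloor T/\ep\rfloor}&\to\cA_\kappa(T)\,\cA_{-\kappa}(T)
&&\text{if }12g=1-\tfrac49\ep^4\mu,\ \hbar=\tfrac2{27}\ep^5\kappa.\label{lim2}
\end{align}
The choice $\lambda=3$ only fixes the units.

Both proofs use the Gelfand--Yaglom formula. Let $\varphi''=\omega^2\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$, except that $\varphi'$ jumps by $-a_i\varphi$ at the times $\tau_i$. Then $\varphi(T)=\omega^{-1}\sinh(\omega T)\det[\delta_{ij}-a_i\Gamma(\tau_i,\tau_j)]$, so that for small $a_i$
\begin{equation}\label{GY}
\frac1{\varphi(T)}=\frac{\omega}{\sinh\omega T}\;\E\,e^{\sum_ia_il(\tau_i)} .
\end{equation}

\subsection{The string field theory}\label{sftlim}

Write $b=1+\ep^2\beta/3$ and $r=1-\ep^2\beta/3+\ep^4\rho$. A shift of $g$ by $\hbar$ is a shift of $\mu$ by $-\ep\kappa$. After division by $\ep^4$, eqs.\ (\ref{string}) read
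\[
\frac{\beta^2}{9}-\frac{\kappa^2\beta''}{12}+2\rho=O(\ep^2),\qquad
-\frac{2\beta^2}{9}+\frac{\kappa^2\beta''}{12}+2\rho+\frac\mu3=O(\ep^2).
\]
In each order of $\kappa$ the right-hand sides are polynomials in $\ep,\beta,\rho$ and their derivatives, and each derivative carries a factor $\kappa$. At $\kappa=\ep=0$ the relevant solution is $\beta=\sqrt\mu$, where the Jacobian is nonzero. By the implicit function theorem and induction on the order, all coefficients of $\beta$ and $\rho$ are analytic in $(\ep,\mu)$ near $\ep=0$. Subtracting the two equations shows that $\beta\to u$, together with all derivatives.

It follows from (\ref{H}) that each order in $\kappa$ of $(H(\pm\hbar)-\bar H)/\ep$ is a polynomial in $\ep K_0$ and $\ep K_-$ with convergent coefficients. If both operators are replaced by $l$, the limit is $V_{\mp\kappa}(l)-\omega^2l$. The first term of $D_k$ and the term containing $r$ each supply half of the first term of $V$. The sum in $D_k$ supplies the integral.

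To justify the replacement we use (\ref{rules}) in the variables $\varphi=\ep\phi$, $\pi=\phi-\chi$ and $\tau=\ep t$. The initial value is $(\varphi,\pi)=(\ep,1)$. Up to $O(\ep)$, the flow is $\varphi'=\pi$, $\pi'=\omega^2\varphi$, and both $e^{a\ep K_0}$ and $e^{a\ep K_-}$ act as $\pi\to\pi-a\varphi$. Thus $\ep^{-1}$ times an amplitude with finitely many such insertions converges to (\ref{GY}).

The convergence is uniform in the insertion times, and for complex $a_i$ in a fixed neighbourhood of zero. By Cauchy's formula all derivatives at $a_i=0$ converge uniformly as well. Each term of the Dyson series therefore converges to the corresponding term of (\ref{FK}). Since $r(g)\to1$, this proves (\ref{lim1}).

\subsection{The lattice}

We first need the weights (\ref{weights}) near $g=1/12$. We have $\log Z_{n,m}=\sum_h\hbar^{2h-2}F_h(n\hbar,m\hbar)$, where the symmetric function $F_h(\sx,\sy)$ counts maps of genus $h$ by faces and vertices. Rooted maps are counted by $M_h=2(\sx\prt_\sx+\sy\prt_\sy+2h-2)F_h$. We use two published results (see also \cite{cc}).
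\begin{itemize}
\item[(a)] Put $\sx=p(1-p-2q)$ and $\sy=q(1-q-2p)$, with Jacobian $\mathcal J=(1-2p-2q)^2-4pq$. Then $M_0+\sx\sy=pq(1-2p-2q)$, and $\mathcal J^{5h-3}M_h$ is a polynomial in $p,q$ for $h\ge1$ \cite{ag}.
\item[(b)] The number of rooted maps of genus $h$ with $E$ edges is asymptotic to $t_hE^{5(h-1)/2}12^E$ \cite{bc}. The $t_h$ obey the Painlev\'e I recursion \cite{bgr}. In our normalization this says that the coefficient of $\kappa^{2h}\mu^{(1-5h)/2}$ in $u$ is $-\frac14\,6^h\,\Gamma(\frac{5h-1}{2})\,t_h$, with $\Gamma$ the Euler function.
\end{itemize}

The map $(p,q)\mapsto(\sx,\sy)$ has a simple fold at $p=q=1/6$. Let $1-\zeta$ be the homogeneous function of degree one in $(\sx,\sy)$ which equals one on the image of the fold. Near the critical point, $p$ and $q$ are analytic in $\sqrt\zeta$ and $\sx/\sy$. By (a), the singular part of $M_h$ starts at $\zeta^{(3-5h)/2}$. For $h=0$ this uses that, on $\mathcal J=0$, the derivative of $pq(1-2p-2q)$ along the null direction $(2p,1-2p-2q)$ vanishes.

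Integrating along rays, we see that the singular part of $F_h$ starts at $\zeta^{5(1-h)/2}$, or at $\log\zeta$ if $h=1$. Its most singular derivatives arise from differentiating $\zeta$ only. On the diagonal $\zeta=1-12g$ and $\prt_\sx\zeta=\prt_\sy\zeta=-6$. To leading order, a unit shift of either $n$ or $m$ is thus a shift of $\mu$ by $-\ep\kappa$. In particular $\hbar^{2h-2+d}\prt^dF_h=O(\ep^d)$ for $d\ge2$, except when $(h,d)=(0,2)$. By (b), $\kappa^2\prt_\mu^2$ applied to the leading singular terms of $\log Z$ gives $-u/3$.

The logarithms of the ratios in (\ref{weights}) are second differences of $\log Z$. On functions of $n+m$ they start with $1$, $2$ and $4$ times the second derivative. Taylor expansion at $(n,m)=(N+i,N+i')$ therefore gives
\begin{equation}\label{124}
\Big(\log\frac r{\bar r},\ \log\frac c{\bar c},\ \log\frac s{\bar s}\Big)
=-\frac{\ep^2}{3}\Big[(1,2,4)\,\hat u(\ep i+\ep i')+o(1)\Big],
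\end{equation}
where $\hat u(l)=u(\mu-\kappa l)-\sqrt\mu$. In each order of $\kappa$, the term $o(1)$ is a polynomial in $\ep i,\ep i'$ whose coefficients tend to zero. The prefactors $n\hbar$ contribute only to this term.

The planar values are easily found. Symmetry of $F_0$ gives $\bar s=\bar c^2$. Next, $r_N-s_N=C_0-C_1=g$, the weight of a single edge. Finally, a rooted map with $E$ edges receives the two pendant edges in $2E+1$ ways, so $\bar s=\bar C_1=(2g\prt_g-3)[p^2(1-4p)]=p^2$, where $g=p(1-3p)$. Hence
\[
\bar r=p(1-2p)\to\frac19,\qquad Q\equiv\sqrt{\bar s/\bar r},\qquad Q^{-1}=2+\ep^2\omega^2+O(\ep^4).
\]
By (\ref{124}), the prefactor $(s_N/r_N)^t$ may be replaced by $Q^{2t}$. After a diagonal conjugation,
\begin{equation}
Q\,\bar W^\pm_{kk'}=\sum_j\binom kj\binom{k'}jQ^{k+k'+1}=\binom{k+k'}{k}Q^{k+k'+1}.
\end{equation}
Up to a factor $Q$, this is the transfer matrix of a strip of causal triangulation \cite{dgk}.

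The half steps $k\to j$ and $j\to k'$ act on the vectors (\ref{coh}) as
\[
(\phi,\chi)\to(\phi-Q\chi,\,Q\chi)\to(\phi/Q-\chi,\,\phi).
\]
In the variables of Sec.\ \ref{sftlim} this is a discretization of $\varphi''=\omega^2\varphi$ with step $\ep$. Up to $O(\ep)$, an insertion $e^{a\ep k}$ shifts $\pi$ by $-a\varphi$, and an insertion $e^{a\ep j}$ shifts it by $-a\varphi/2$. By the same argument as before, in polynomial insertions we may replace $\ep k$, $\ep k'$ and $2\ep j$ by $l(\tau)$, uniformly in the insertion times.

It remains to average over the paths in $B^\pm$. A path is a word in two letters. Expanding (\ref{124}) produces products of sums, over horizontal steps, of monomials in $i,i'$. Such a product is a linear combination of numbers of (scattered) subwords, with coefficients polynomial in $k,j$. A subword with $n_1$ horizontal and $n_2$ vertical letters occurs on average $\binom{k-j}{n_1}\binom j{n_2}/\binom{n_1+n_2}{n_1}$ times. The averages are thus polynomials in $k,j$, of degree at most that given by power counting. For a single sum, the part of top degree is the integral along the straight line between the end points.

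Relative to its planar value, a strip therefore has weight $1-\ep\,\mathcal V(\ep k,\ep j,\ep k')$. Here $\mathcal V=O(\kappa)$, and each order of $\mathcal V$ is a polynomial with convergent coefficients. For $\ep k=\ep k'=2\ep j=l$, the two paths together have $l/\ep$ horizontal steps, and $\ep(i+i')\to\pm l$ all along the straight lines. The factors $c$, $s$ and $r$ in (\ref{W}) then give
\[
\mathcal V\to\frac13\Big[2l\,\hat u(\pm l)+4\int_0^{l/2}\!dl'\,\hat u(\pm2l')-\int_0^l\!dl'\,\hat u(\pm l')\Big]=V_{\mp\kappa}(l)-\omega^2l .
\]
The order $\kappa^m$ involves at most $m$ perturbed strips. The sums over their positions are Riemann sums for the integrals in (\ref{FK}), and (\ref{lim2}) follows.

\section{The Painlev\'e Hamiltonian}

The potential has the expansion
\begin{equation}
V_\kappa(l)=\sum_{j\ge0}\frac{2j+3}{3\,(j+1)!}\,\kappa^ju^{(j)}\,l^{j+1}
=ul+\frac56\kappa u'l^2+\frac7{18}\kappa^2u''l^3+\cdots .
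\end{equation}
The two-point function of genus $h$ is thus obtained from order $2h$ of quantum mechanical perturbation theory. For the sphere, $\cA_0^2=\omega^2/\sinh^2\omega T$, whose derivative is the two-point function of \cite{aw}.

For the torus put $\mu=1$, $\sh=\sinh T$ and $\ch=\cosh T$. By (\ref{FK}), the coefficient of $\kappa^2$ in $\sh^2\cA_\kappa\cA_{-\kappa}$ is $\frac18\E\int l+\frac7{36}\E\int l^3+\frac{25}{144}\mathrm{Var}\int l^2$. With $\Gamma_{ij}=\Gamma(\tau_i,\tau_j)$, Wick's theorem gives
\begin{align*}
\E\int l&=\int\Gamma_{11}=\frac{T\ch-\sh}{2\sh},\qquad
\E\int l^3=6\int\Gamma_{11}^3=\frac{3T\ch(5+2\sh^2)-15\sh-11\sh^3}{8\sh^3},\\
\mathrm{Var}\int l^2&=\iint\big(16\,\Gamma_{11}\Gamma_{22}\Gamma_{12}^2+4\,\Gamma_{12}^4\big)\\
&=\frac{9T^2(5+4\sh^2)+3T\sh\ch(5+6\sh^2)-60\sh^2-44\sh^4}{16\sh^4},
\end{align*}
and hence
\begin{equation}
[\kappa^2]\,\cA_\kappa\cA_{-\kappa}=\frac{5}{768\,\sh^6}\Big[15T^2(5+4\sh^2)+T\sh\ch(81+62\sh^2)-156\sh^2-124\sh^4\Big].
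\end{equation}
After subtraction of its value at $T=0$, and up to normalization, this is the function found for toroidal quadrangulations in \cite{guitter}, where $T=\sqrt{3/2}\,L$.

Short distances can be treated in all genera together, by expanding around the free field $\omega=0$. For $T=1$ this field has $\E\int l=\frac16$, $\E\int l^3=\frac3{70}$, $\E\int l^5=\frac{10}{231}$ and $\mathrm{Var}\int l^2=\mathrm{Cov}(\int l,\int l^3)=\frac1{105}$. The terms without derivatives of $u$ are fixed by the planar formula. We find
\begin{align*}
T^2\cA_\kappa\cA_{-\kappa}={}&1-\frac u3T^2+\frac{2u^2-\kappa^2u''}{30}T^4\\
&-\frac{8u^3-5\kappa^2u'^2-14\kappa^2uu''+2\kappa^4u''''}{756}T^6+O(T^8).
\end{align*}
So far $u$ was arbitrary. With (\ref{PI}) the expression collapses to
\begin{equation}
\cA_\kappa\cA_{-\kappa}=\frac1{T^2}-\frac u3+\frac{\mu T^2}{15}-\frac{U\,T^4}{63}+O(T^6),\qquad
U=\mu u-\frac{u^3}3+\frac{\kappa^2u'^2}4 ,
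\end{equation}
where $U'=u$. For $h\ge1$, the partition functions with two and with one marked point are the coefficients of $\kappa^{2h}$ in $-u/3$ and $U/3$. {\it The mean area of a small geodesic ball is therefore $T^4/21+O(T^6)$ in every genus $h\ge1$}, with area measured by the variable conjugate to $\mu$.

Two questions lie beyond what we have shown. The limits (\ref{lim1}) and (\ref{lim2}) are taken at fixed cosmological constant and for two particular models. We expect the same functions for quadrangulations of genus $h\ge2$, but have not proved it. Our results also hold order by order in the genus, and do not select a nonperturbative completion. Within the genus expansion, the dependence of the two-point function on both distance and topology is contained in the one-dimensional Hamiltonian (\ref{calH}).

\end{document}
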